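\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\LARGE\bf Exterior powers and the limit of the\\[2mm] Yang-Mills flow on semi-stable bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $E$ be a semi-stable holomorphic vector bundle over a compact K\"ahler manifold. Results of Hong-Tian and Bando-Siu attach a limiting reflexive sheaf $\hat E_\infty$ to the Yang-Mills flow on $E$, and Jacob proved that it is the double dual $Gr^s(E)^{**}$ of the graded sheaf of a Seshadri filtration. We give a short proof of Jacob's theorem. After a twist by a line bundle, each stable quotient embeds in an exterior power of $E$, where its limit can be taken using the mean value inequality. The argument needs no weakly holomorphic projections, no resolution of singularities, and no existence theorem for exact or approximate Hermitian-Einstein metrics in rank greater than one.
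\end{abstract}

\section{Introduction}

This paper gives a simple way to identify the limit of the Yang-Mills flow on a semi-stable bundle. Let $X$ be a compact K\"ahler manifold of dimension $n$. A torsion-free coherent sheaf $\cF$ on $X$ has slope $\mu(\cF)=\deg\cF/\rk\cF$. It is semi-stable if
\[
\mu(\cF')\leq\mu(\cF)
\]
for all coherent subsheaves with $0<\rk\cF'<\rk\cF$, and stable if these inequalities are strict. Stable bundles carry Hermitian-Einstein metrics by the theorem of Donaldson and Uhlenbeck-Yau \cite{Don,UY}, and the flow finds these metrics \cite{Don,Simp}.

On a bundle which is only semi-stable, the holomorphic structure can jump in the limit and the curvature can concentrate. For a sequence of connections $A_j$ along the flow, concentration takes place on the set
\[
Z_{an}=\bigcap_{0<\rho\leq\rho_0}\Big\{x\in X\ \Big|\ \liminf_{j\to\infty}\rho^{4-2n}\int_{B_\rho(x)}|F_{A_j}|^2\geq\epsilon\Big\},
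\]
where $\epsilon$ and $\rho_0$ are the constants of small energy regularity. Hong and Tian \cite{HT} obtain a smooth limit outside $Z_{an}$. Bando and Siu \cite{BaS} extend such a limit to a reflexive sheaf, and they conjectured which sheaf it is. Daskalopoulos and Wentworth \cite{DW} proved the conjecture on surfaces. For semi-stable bundles in any dimension it is the following theorem of Jacob \cite{J2}.

\begin{theorem}\label{main}
Let $A_t$ be the Yang-Mills flow starting at the Chern connection of any Hermitian metric on a semi-stable bundle $E$ over a compact K\"ahler manifold $X$. Every sequence of times tending to infinity has a subsequence $t_j$ for which $A_{t_j}$ converges in $C^\infty_{loc}(X\setminus Z_{an})$, up to unitary gauge, to a connection $A_\infty$ on a bundle $E_\infty$. Every such limit is Hermitian-Einstein and extends to a reflexive sheaf $\hat E_\infty$ on $X$, and
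\[
\hat E_\infty\cong Gr^s(E)^{**},
\]
where $Gr^s(E)$ is the sum of the stable quotients of a Seshadri filtration of $E$.
\end{theorem}

As in \cite{J2}, the existence of the limit and of its extension are quoted from \cite{HT} and \cite{BaS}. Neither result involves stability. What has to be proved is the Hermitian-Einstein property and the isomorphism.

The proof in \cite{J2} rests on the existence of approximate Hermitian-Einstein metrics on $E$. This is a substantial theorem, proved in \cite{J1} by regularizing subsheaves with blow-ups, and in \cite{LZ} by the method of Uhlenbeck-Yau and Simpson. The filtration is then passed to the limit as a family of $L^2_1$ projections, the regularity theorem of \cite{UY} turns the limits into sheaves, and an induction is run on the quotient connections. The mean curvature of a quotient connection is controlled only in $L^1$, so the main problem is to keep the maps out of the quotients from tending to zero.

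Later work treats more general situations than ours: unstable bundles \cite{J3,Sib}, reflexive sheaves \cite{LZZ}, reflexive Higgs sheaves \cite{JZ}, and certain non-K\"ahler manifolds \cite{CLZZ}. In \cite{Sib,LZZ} the problem just mentioned is solved by resolving the singularities of the filtration and running auxiliary flows on the resolution, with heat kernel bounds for degenerating K\"ahler metrics. In related settings, non-zero limits of sections are obtained in \cite{CS,Ch} from estimates of Hartogs type around the singular set.

Our proof avoids quotient connections. Suppose $S\subset S'$ are consecutive terms of the filtration and $k=\rk S$. The wedge product gives a map
\begin{equation}\label{wedge}
\det S\otimes(S'/S)\longrightarrow\Lambda^{k+1}E,
\end{equation}
defined on all of $X$. Its target is a vector bundle whose mean curvature stays uniformly bounded along the flow. Its source may be singular, but this does no harm if maps are measured on local generators. Lemma \ref{compact} shows in this way that rescaled maps from any coherent sheaf into $\Lambda^{k+1}E$ have a non-zero limit. Lemma \ref{schur} is a version of Schur's lemma for the limit. We apply the pair of lemmas to three maps.
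\begin{itemize}
\item The identity $E\to E$ shows that $A_\infty$ is Hermitian-Einstein. This replaces \cite{J1}.
\item The map $\det S\to\Lambda^kE$ shows that the filtration converges smoothly to a parallel one. This replaces the theory of $L^2_1$ projections.
\item The map \eqref{wedge} identifies the quotients. This replaces the induction.
\end{itemize}

Several of the ideas are old. Rescaling the gauge transformations to produce a holomorphic map into the limit is due to Donaldson \cite{Don}, and it is applied to filtrations in \cite{DW,J2}. Lemma \ref{schur} is the Bochner argument of Kobayashi and L\"ubke for the determinant of a subsheaf \cite{Kob,Lub}, in the singular setting of \cite{BaS}. The nested covers in Lemma \ref{compact} are borrowed from the Cartan-Serre finiteness theorem. Reading growth rates from the slopes of a limit has a counterpart in the work of Chen and Sun on tangent cones \cite{CS}. The contribution here is the combination of \eqref{wedge} with Lemma \ref{compact}, and the proof of Proposition \ref{HE}.

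Section 2 fixes notation and states the results we quote. Section 3 contains the two lemmas and their first two applications. Section 4 contains the third, and the proof of Theorem \ref{main}.

\section{Background}

We take $X$ connected and normalize its volume measure to have total mass one. For a Hermitian holomorphic bundle $V$ with Chern connection $\nabla$ and curvature $F_V$, the mean curvature is the self-adjoint endomorphism $K_V=\sqrt{-1}\Lambda_\omega F_V$. Let $\Delta=\sqrt{-1}\Lambda_\omega\partial\db$, which is half the Laplace-Beltrami operator. A holomorphic section $s$ of $V$ satisfies the Bochner formula
\begin{equation}\label{bochner}
\Delta|s|^2=|\nabla s|^2-\langle K_Vs,s\rangle.
\end{equation}

The degree of a line bundle $L$ on $X$ is $\int_XK_L$. Solving a Poisson equation gives a metric with $K_L\equiv\deg L$. A torsion-free coherent sheaf $\cF$ of rank $m$ has a determinant line bundle $\det\cF=(\Lambda^m\cF)^{**}$, and $\deg\cF=\deg\det\cF$. Degree is additive in exact sequences. Hence if $\cF$ is semi-stable, each non-zero torsion-free quotient $\cG$ has $\mu(\cG)\geq\mu(\cF)$. If $\cF$ is stable, equality forces $\cG=\cF$. For these facts and the existence of the following filtration, see \cite[Chapter V]{Kob}.

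From now on $E$ is a semi-stable bundle and $\mu=\mu(E)$.

\begin{definition}
A \emph{Seshadri filtration} of $E$ is a chain of coherent subsheaves
\[
0=S^0\subset S^1\subset\cdots\subset S^q=E
\]
whose quotients $Q^i=S^i/S^{i-1}$ are torsion-free and stable of slope $\mu$.
\end{definition}

We fix any such filtration. Put $r_i=\rk S^i$ and $Gr^s(E)=\bigoplus_iQ^i$, and let $Z_{alg}$ be the set where $Gr^s(E)$ is not locally free. Each $E/S^i$ is torsion-free, being an iterated extension of torsion-free sheaves. The line bundle $L^i=\det S^i$ has degree $r_i\mu$, and the inclusion of $S^i$ induces a non-zero holomorphic map
\[
\sigma^i:L^i\longrightarrow\Lambda^{r_i}E
\]
on $X$. For $i=0$ we take $L^0=\cO$ and $\sigma^0=1$.

\medskip

Next we recall the formal properties of the flow from \cite{Don}. Fix a metric $H_0$ on $E$ with Chern connection $A_0$. All norms on $E$ and its tensor bundles are taken with $H_0$, and $\|\cdot\|$ is the $L^2$ norm. The Yang-Mills flow
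\begin{equation}\label{flow}
\dot A=-d_A^*F_A=(\db_A-\partial_A)K_A
\end{equation}
exists for all $t\geq0$, preserves integrability, and does not increase $\|F_A\|$. Put
\[
T_t=K_{A_t}-\mu I.
\]
Then $\int_X\Tr T_t=0$ and $(\partial_t-2\Delta)|T_t|^2\leq0$. In particular $\sup_X|T_t|$ and $\|T_t\|$ are non-increasing. Define automorphisms $w_t$ of the smooth bundle $E$ by
\begin{equation}\label{gauge}
\dot w_t=-T_tw_t,\qquad w_0=I.
\end{equation}
By \eqref{flow} the operator $w_t^{-1}\circ\db_{A_t}\circ w_t$ does not depend on $t$. So $w_t$ is a holomorphic isomorphism from $E$ to $(E,\db_{A_t})$.

Donaldson's functional is the function $M$ on the space of Hermitian metrics on $E$ with $M(H_0)=0$ and first variation
\[
\delta M=\int_X\Tr\big((K_H-\mu I)H^{-1}\delta H\big).
\]
On any holomorphic bundle it is convex along the paths $\tau\mapsto H_0e^{\tau\xi}$, for $\xi$ self-adjoint (\cite{Don}; see also \cite[Section 5]{Simp}). Therefore
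\begin{equation}\label{convex}
M(H_0e^\xi)\geq\int_X\Tr(T_0\,\xi).
\end{equation}

\medskip

We end this section with the three results we quote about limits and extensions.

\medskip\noindent
{\bf (A)} (Hong-Tian \cite{HT}; see also \cite[Section 2]{SW}.) {\it Every sequence of times tending to infinity has a subsequence $t_j$ with the following properties. The set $Z_{an}$ is closed and has finite $(2n-4)$-dimensional Hausdorff measure (it is empty if $n=1$). On its complement $A_{t_j}$ converges in $C^\infty_{loc}$, up to unitary gauge, to an integrable unitary Yang-Mills connection $A_\infty$ on a Hermitian bundle $E_\infty$.}

\medskip\noindent
{\bf (B)} (Bando-Siu \cite[Theorem 2]{BaS}.) {\it Let $Z\subset X$ be closed with finite $(2n-4)$-dimensional Hausdorff measure. A Hermitian holomorphic bundle $V$ on $X\setminus Z$ with $F_V\in L^2$ extends to a reflexive coherent sheaf $\hat V$ on $X$. If $K_V$ is bounded, then local sections of $\hat V$ have locally bounded norm, including near points of $Z$.}

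\medskip\noindent
{\bf (C)} (Shiffman \cite[Lemma 3]{Shiff}.) {\it Holomorphic functions extend uniquely across closed sets of zero $(2n-2)$-dimensional Hausdorff measure.}

\medskip

Given a sequence as in (A), we write
\[
U=X\setminus Z_{an},\qquad E_j=(E,\db_{A_{t_j}}),\qquad w_j=w_{t_j}:E\to E_j.
\]
Limits on $U$ are always taken after the unitary changes of gauge in (A). When we pass to a further subsequence, we keep the same $U$ and $E_\infty$. By Fatou's lemma $F_{A_\infty}\in L^2$. Since $A_\infty$ is Yang-Mills, the identity in \eqref{flow} shows that $T_\infty=K_{A_\infty}-\mu I$ is parallel.

Applying (C) to locally constant functions shows that $U$ is connected. A reflexive sheaf $\cR$ on $X$ is locally the kernel of a map of free sheaves, as one sees by dualizing a presentation of $\cR^*$. So its sections also extend uniquely across $Z_{an}$. Extending the image of each local section, we get
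\begin{equation}\label{hartogs}
\mathrm{Hom}(\cF|_U,\cR|_U)=\mathrm{Hom}(\cF,\cR)
\end{equation}
for every coherent sheaf $\cF$ on $X$.

\section{Convergence Results}

In the two lemmas below, a sequence as in (A) is fixed. The first produces non-zero maps into the limit. Constants $C$ never depend on $j$ or $t$.

\begin{lemma}\label{compact}
Let $\cF$ be a coherent sheaf on $X$, and let $f_j:\cF\to\Lambda^kE_j$ be non-zero homomorphisms. After multiplying each $f_j$ by a positive constant and passing to a subsequence, there is a non-zero homomorphism $f_\infty:\cF|_U\to\Lambda^kE_\infty$ with the following property. For each section $s$ of $\cF$ over an open set $O\subset X$, the functions $|f_j(s)|$ are bounded on compact subsets of $O$ uniformly in $j$, and $f_j(s)\to f_\infty(s)$ in $C^\infty_{loc}(O\cap U)$.
\end{lemma}

\begin{proof}
Choose finitely many coordinate balls $B_a$ such that the concentric balls $B_a'$ of half the radius cover $X$, and such that $\cF$ is generated on a neighborhood of $\overline{B_a}$ by finitely many sections $s_{a\alpha}$. Put
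\[
u_{aj}=\sum_\alpha|f_j(s_{a\alpha})|^2,
\]
and rescale $f_j$ so that
\begin{equation}\label{normal}
\max_a\ \sup_{B_a'}u_{aj}=1.
\end{equation}

Let $s$ be a section defined near a point $x\in X$, and choose $b$ with $x\in B'_b$. Near $x$ we can write $s=\sum_\alpha g_\alpha s_{b\alpha}$, with holomorphic functions $g_\alpha$ that do not depend on $j$. There
\begin{equation}\label{combination}
f_j(s)=\sum_\alpha g_\alpha f_j(s_{b\alpha}),\qquad |f_j(s)|^2\leq\sum_\alpha|g_\alpha|^2.
\end{equation}
This proves the uniform bound. Taking $s=s_{a\alpha}$, we get $u_{aj}\leq C$ on the larger ball $B_a$.

On $B_a\cap U$ the bounded sections $f_j(s_{a\alpha})$ solve Cauchy-Riemann equations whose coefficients converge in $C^\infty_{loc}$. By interior elliptic estimates, a subsequence converges in $C^\infty_{loc}(B_a\cap U)$ to holomorphic sections of $\Lambda^kE_\infty$, for all $a$ and $\alpha$. By \eqref{combination}, $f_j(s)$ then converges off $Z_{an}$ for every local section $s$. The limits define an $\cO$-linear map $f_\infty$.

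Suppose $f_\infty=0$. Since $Z_{an}$ has measure zero, dominated convergence gives $\int_{B_a}u_{aj}\to0$. The mean curvature of $\Lambda^kE_j$ is uniformly bounded on $X$, so \eqref{bochner} gives $\Delta u_{aj}\geq-Cu_{aj}$ on all of $B_a$. The mean value inequality for this fixed scalar operator \cite[Theorem 9.20]{GT} yields
\[
\sup_{B_a'}u_{aj}\leq C\int_{B_a}u_{aj}\longrightarrow0
\]
for each $a$. This contradicts \eqref{normal}.
\end{proof}

\begin{lemma}\label{schur}
Let $V$ be a Hermitian holomorphic bundle on $U$ with $F_V\in L^2$ and $K_V=\lambda I$ for a constant $\lambda$. Let $\cF$ be a semi-stable torsion-free sheaf on $X$ with $\mu(\cF)\geq\lambda$, and let $f:\cF|_U\to V$ be a non-zero homomorphism. Then:
\begin{enumerate}
\item[\rm(i)] $\mu(\cF)=\lambda$.
\item[\rm(ii)] If $\cF$ is stable and $\cF|_U$ is locally free, then $f$ is an isomorphism onto a parallel subbundle of $V$.
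\end{enumerate}
\end{lemma}

\begin{proof}
By (B) and \eqref{hartogs}, $f$ extends to a map $\cF\to\hat V$. Its image $\cG$ is a torsion-free coherent quotient of $\cF$, of some rank $m\geq1$, so
\[
\mu(\cG)\geq\mu(\cF)\geq\lambda.
\]
Give $\det\cG$ a metric of constant mean curvature $m\mu(\cG)$. The inclusion $\cG|_U\subset V$ defines a non-zero holomorphic section $s$ of $W=(\det\cG)^*\otimes\Lambda^mV$ on $U$. Here $F_W\in L^2$ and $K_W=-cI$, where $c=m(\mu(\cG)-\lambda)\geq0$. By \eqref{hartogs} the section $s$ extends to $\hat W$, so it is bounded by (B). Formula \eqref{bochner} reads
\[
\Delta|s|^2=|\nabla s|^2+c|s|^2.
\]
Let $\eta$ be a Lipschitz function with compact support in $U$. Multiplying by $\eta^2$, integrating by parts and using the Cauchy-Schwarz inequality, we obtain
\[
\int_U\eta^2\Big(\frac12|\nabla s|^2+c|s|^2\Big)\leq2\sup_U|s|^2\int_U|d\eta|^2.
\]
Given $\delta>0$, cover $Z_{an}$ by finitely many balls centered on it, with radii $\rho_a<\delta$ and $\sum\rho_a^{2n-2}<\delta$. Let $\eta$ be the minimum of the radial cut-off functions that vanish on these balls and equal one outside their doubles. (Take $\eta=1$ if $Z_{an}$ is empty.) Then $\int|d\eta|^2\leq C\delta$. Letting $\delta\to0$ gives $c=0$ and $\nabla s=0$. In particular $\mu(\cG)=\mu(\cF)=\lambda$, which proves (i).

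In case (ii), stability gives $\cG=\cF$, so $s=\Lambda^mf$. A non-zero parallel section on the connected set $U$ has no zeros. Hence $f$ is injective on every fiber. Its image is $\{v\in V\mid v\wedge s=0\}$, which is preserved by parallel transport.
\end{proof}

The first application shows that the limit is Hermitian-Einstein. The statement is due to Jacob \cite{J1}. We deduce it from the fact that $w_t$ cannot grow exponentially.

\begin{proposition}\label{HE}
We have $\|T_t\|\to0$ as $t\to\infty$. Hence $K_{A_\infty}=\mu I$ for every limit in {\rm(A)}.
\end{proposition}

\begin{proof}
By \eqref{gauge},
\begin{equation}\label{growth}
\frac{d}{dt}\log\|w_t\|=-\frac{\int_X\langle T_tw_t,w_t\rangle}{\|w_t\|^2}.
\end{equation}
We claim that the upper limit of this quantity as $t\to\infty$ is at most zero. If not, it is at least some $\delta>0$ along a sequence $t_j\to\infty$, which we may take as in (A). Apply Lemma \ref{compact} to $w_j:E\to E_j$, and let $f:E|_U\to E_\infty$ be the non-zero limit. The right side of \eqref{growth} is unchanged when $w_j$ is rescaled, and the rescaled maps are uniformly bounded on $X$. So dominated convergence gives
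\[
\int_U\langle T_\infty f,f\rangle\leq-\delta\|f\|^2<0.
\]
Since $T_\infty$ is parallel, $E_\infty$ is an orthogonal sum of parallel subbundles $V_\lambda$ with $K_{V_\lambda}=\lambda I$. By Lemma \ref{schur}(i), the component of $f$ in $V_\lambda$ vanishes when $\lambda<\mu$. Thus $\langle T_\infty f,f\rangle\geq0$, a contradiction. The claim follows, and integrating it gives
\[
\log(1+\|w_t\|^2)=o(t).
\]

Now put $\xi_t=\log(w_t^*w_t)$ and $H_t=H_0e^{\xi_t}$. The map $w_t$ is a holomorphic isometry from $(E,H_t)$ to $(E,\db_{A_t},H_0)$, so $K_{H_t}-\mu I=w_t^{-1}T_tw_t$. From \eqref{gauge} we get $H_t^{-1}\dot H_t=-2w_t^{-1}T_tw_t$. Therefore
\[
\frac{d}{dt}M(H_t)=-2\|T_t\|^2,\qquad\frac{d}{dt}\int_X\Tr\xi_t=-2\int_X\Tr T_t=0.
\]
In particular $\int_X\Tr\xi_t=0$. Choose a constant $b$ with $bI-T_0\geq0$, and note that $\xi_t\leq\log(1+|w_t|^2)I$. The monotonicity of $\|T_t\|$, inequality \eqref{convex} and Jensen's inequality give
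\begin{align*}
2t\|T_t\|^2\leq-M(H_t)&\leq\int_X\Tr\big((bI-T_0)\xi_t\big)\\
&\leq C\int_X\log(1+|w_t|^2)\leq C\log(1+\|w_t\|^2)=o(t).
\end{align*}
Dividing by $t$ proves the proposition.
\end{proof}

For the rest of the paper we fix a sequence as in (A). The second application gives the limit of the filtration. Recall that the decomposable vectors $e_1\wedge\cdots\wedge e_k$ form a closed cone in the $k$-th exterior power of a vector space, and that the Pl\"ucker embedding identifies the lines in this cone with the $k$-dimensional subspaces.

\begin{proposition}\label{filtration}
Each $S^i|_U$ is a subbundle of $E|_U$. Along a subsequence, the subbundles $w_j(S^i)$ converge in $C^\infty_{loc}(U)$ to parallel subbundles
\[
0=S^0_\infty\subset S^1_\infty\subset\cdots\subset S^q_\infty=E_\infty,\qquad\rk S^i_\infty=r_i,
\]
and there are holomorphic isomorphisms $\sigma^i_\infty:L^i|_U\to\det S^i_\infty\subset\Lambda^{r_i}E_\infty$.
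\end{proposition}

\begin{proof}
For $i=0$ take $\sigma^0_\infty=1$. For $i\geq1$ apply Lemma \ref{compact} to
\[
(\Lambda^{r_i}w_j)\circ\sigma^i:L^i\longrightarrow\Lambda^{r_i}E_j,
\]
and call the limit $\sigma^i_\infty$. The line bundle $L^i$ is stable of slope $r_i\mu$, and $\Lambda^{r_i}E_\infty$ has mean curvature $r_i\mu I$ by Proposition \ref{HE}. By Lemma \ref{schur}(ii), $\sigma^i_\infty$ is an isomorphism onto a parallel line subbundle.

A zero of $\sigma^i$ in $U$ would be a zero of every map in the sequence, and so of $\sigma^i_\infty$. Thus $\sigma^i$ has no zeros in $U$. Its values are decomposable on the dense open set where $S^i$ is a subbundle, and hence everywhere. So $\sigma^i$ defines a holomorphic subbundle of $E|_U$ that agrees with $S^i$ on a dense open set. Both subsheaves have torsion-free quotient, so each maps to zero in the quotient by the other. They therefore coincide on $U$.

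The values of $\sigma^i_\infty$ are limits of decomposable vectors. Its image is thus $\det S^i_\infty$ for a subbundle $S^i_\infty$ of rank $r_i$, which is parallel because $\det S^i_\infty$ is. The Pl\"ucker vectors of $w_j(S^i)$ converge smoothly to a nowhere vanishing limit, so $w_j(S^i)\to S^i_\infty$ smoothly. The inclusions $w_j(S^{i-1})\subset w_j(S^i)$ pass to the limit.
\end{proof}

\section{Construction of an isomorphism}

Let $Q^i_\infty$ be the orthogonal complement of $S^{i-1}_\infty$ in $S^i_\infty$. These subbundles are parallel, so there is a holomorphic splitting
\begin{equation}\label{split}
E_\infty=Q^1_\infty\oplus\cdots\oplus Q^q_\infty.
\end{equation}
Each $Q^i_\infty$ has $L^2$ curvature, mean curvature $\mu I$, and the same rank as $Q^i$.

\begin{proposition}\label{iso}
For each $i$ there is a holomorphic isomorphism $Q^i|_U\cong Q^i_\infty$. Hence $Gr^s(E)|_U\cong E_\infty$.
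\end{proposition}

\begin{proof}
Put $k=r_{i-1}$ and $L=L^{i-1}$. On $X$, consider the map
\[
L\otimes S^i\longrightarrow\Lambda^{k+1}E,\qquad\ell\otimes v\longmapsto\sigma^{i-1}(\ell)\wedge v.
\]
On $U$ the filtration consists of subbundles, so there the kernel is exactly $L\otimes S^{i-1}$. Since $U$ is dense and the target is locally free, the map kills $L\otimes S^{i-1}$ everywhere. It descends to a non-zero homomorphism
\[
\phi:L\otimes Q^i\longrightarrow\Lambda^{k+1}E
\]
on $X$. Lemma \ref{compact}, applied to $\phi_j=(\Lambda^{k+1}w_j)\circ\phi$, gives a non-zero limit
\[
\phi_\infty:(L\otimes Q^i)|_U\longrightarrow\Lambda^{k+1}E_\infty.
\]

At each point of $U$, the image of $\phi_j$ is $\det(w_jS^{i-1})\wedge w_jS^i$. This subspace has dimension $r_i-r_{i-1}$ and depends continuously on the flag $w_jS^{i-1}\subset w_jS^i$. By Proposition \ref{filtration}, $\phi_\infty$ takes values in the subbundle $\det S^{i-1}_\infty\wedge S^i_\infty$. The map
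\[
L\otimes Q^i_\infty\longrightarrow\det S^{i-1}_\infty\wedge S^i_\infty,\qquad\ell\otimes v\longmapsto\sigma^{i-1}_\infty(\ell)\wedge v
\]
is a holomorphic isomorphism on $U$. Composing $\phi_\infty$ with its inverse and tensoring with $L^*$, we obtain a non-zero homomorphism
\[
f:Q^i|_U\longrightarrow Q^i_\infty.
\]
The sheaf $Q^i$ is stable of slope $\mu$, and it is locally free on $U$ by Proposition \ref{filtration}. By Lemma \ref{schur}(ii), $f$ is injective on every fiber. The ranks agree, so $f$ is an isomorphism. The last assertion follows from \eqref{split}.
\end{proof}

Along the way we have recovered the inclusion of singular sets stated in \cite{J2}. The reverse inclusion is a theorem of Sibley and Wentworth \cite{SW}, which we do not use or reprove.

\begin{corollary}\label{cor}
$Z_{alg}\subset Z_{an}$.
\end{corollary}

\begin{proof}
By Proposition \ref{filtration}, each $Q^i|_U$ is the quotient of a bundle by a subbundle.
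\end{proof}

It remains to extend the isomorphism to $X$.

\begin{proof}[Proof of Theorem \ref{main}]
The convergent subsequence is given by (A) and the reflexive extension $\hat E_\infty$ by (B). The limit is Hermitian-Einstein by Proposition \ref{HE}. Corollary \ref{cor} and Proposition \ref{iso} give
\[
Gr^s(E)^{**}|_U=Gr^s(E)|_U\cong E_\infty=\hat E_\infty|_U.
\]
Both $Gr^s(E)^{**}$ and $\hat E_\infty$ are reflexive. By \eqref{hartogs}, this isomorphism and its inverse extend to homomorphisms on $X$. Their two compositions are the identity on $U$, and so on $X$, again by \eqref{hartogs}. Thus $\hat E_\infty\cong Gr^s(E)^{**}$.
\end{proof}

The left side of this isomorphism does not involve the filtration, and the right side involves neither $H_0$ nor the times $t_j$. The isomorphism class is therefore independent of all three choices.

\begin{thebibliography}{99}

\bibitem{BaS} S. Bando and Y.-T. Siu, \emph{Stable sheaves and Einstein-Hermitian metrics}, in Geometry and Analysis on Complex Manifolds, World Scientific (1994), 39--50.

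\bibitem{Ch} X. Chen, \emph{Admissible Hermitian-Yang-Mills connections over normal varieties}, arXiv:2205.12305.

\bibitem{CS} X. Chen and S. Sun, \emph{Analytic tangent cones of admissible Hermitian-Yang-Mills connections}, arXiv:1806.11247.

\bibitem{CLZZ} Z. Chen, C. Li, C. Zhang and X. Zhang, \emph{Long-time behavior of the Hermitian-Yang-Mills flow on non-K\"ahler manifolds}, arXiv:2601.05614.

\bibitem{DW} G. Daskalopoulos and R. Wentworth, \emph{Convergence properties of the Yang-Mills flow on K\"ahler surfaces}, J. Reine Angew. Math. 575 (2004), 69--99.

\bibitem{Don} S. K. Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. (3) 50 (1985), 1--26.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer (1983).

\bibitem{HT} M.-C. Hong and G. Tian, \emph{Asymptotical behaviour of the Yang-Mills flow and singular Yang-Mills connections}, Math. Ann. 330 (2004), 441--472.

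\bibitem{J1} A. Jacob, \emph{Existence of approximate Hermitian-Einstein structures on semi-stable bundles}, arXiv:1012.1888.

\bibitem{J2} A. Jacob, \emph{The limit of the Yang-Mills flow on semi-stable bundles}, arXiv:1104.4767.

\bibitem{J3} A. Jacob, \emph{The Yang-Mills flow and the Atiyah-Bott formula on compact K\"ahler manifolds}, Amer. J. Math. 138 (2016), 329--365.

\bibitem{JZ} T. Jiang and Y. Zhang, \emph{Yang-Mills-Higgs limits of reflexive Higgs sheaves}, arXiv:2610.35742.

\bibitem{Kob} S. Kobayashi, \emph{Differential Geometry of Complex Vector Bundles}, Princeton University Press (1987).

\bibitem{LZZ} J. Li, C. Zhang and X. Zhang, \emph{The limit of the Hermitian-Yang-Mills flow on reflexive sheaves}, Adv. Math. 325 (2018), 165--214; arXiv:1704.07076.

\bibitem{LZ} J. Li and X. Zhang, \emph{Existence of approximate Hermitian-Einstein structures on semi-stable Higgs bundles}, Calc. Var. Partial Differential Equations 52 (2015), 783--795.

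\bibitem{Lub} M. L\"ubke, \emph{Stability of Einstein-Hermitian vector bundles}, Manuscripta Math. 42 (1983), 245--257.

\bibitem{Shiff} B. Shiffman, \emph{On the removal of singularities of analytic sets}, Michigan Math. J. 15 (1968), 111--120.

\bibitem{Sib} B. Sibley, \emph{Asymptotics of the Yang-Mills flow for holomorphic vector bundles over K\"ahler manifolds: the canonical structure of the limit}, J. Reine Angew. Math. 706 (2015), 123--191; arXiv:1206.5491.

\bibitem{SW} B. Sibley and R. Wentworth, \emph{Analytic cycles, Bott-Chern forms, and singular sets for the Yang-Mills flow on K\"ahler manifolds}, Adv. Math. 279 (2015), 501--531; arXiv:1402.3808.

\bibitem{Simp} C. Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.

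\end{thebibliography}

\end{document}
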